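\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stationary spectra of scale-free conservative cascades \\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pushkin and Aref argued that the stationary spectrum of a scale-free conservative cascade is a power law whose exponent is fixed by three indices. We determine the spectrum rigorously, without assuming locality, for one-way mass-action cascades of any order $h$ with power-like transfer rates. The exponent is the largest of $h$ candidates, only one of which is given by the three-index formula. Ties between candidates can produce logarithmic and iterated logarithmic factors, which we compute. We find exactly when the three-index law holds in this class. For coagulation of any number of clusters we also obtain a necessary and sufficient condition for a stationary state to exist.
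\end{abstract}

\maketitle

A constant flux through a wide range of scales is the classical explanation of a power-law spectrum. The argument goes back to Kolmogorov's theory of turbulence \cite{Ko41}. It was later adapted to weakly interacting waves \cite{Za}, colliding asteroids \cite{Do69,Ta96} and coagulating particles \cite{Hu82,Ha87,Pu02,Co04}.

Pushkin and Aref \cite{Pu04} brought such results under one formula. They described a cascade by a conservation index $m$, a homogeneity index $\alpha$ and a nonlinearity index $h$. For a flux $E$ fed at the size $s_0$, their scaling argument gives
\begin{equation}
n(s)=E^{1/h}s^{-\tau_0}f(s_0/s),\qquad \tau_0=1+\frac{m+\alpha}{h}. \label{PA}
\end{equation}
A power law with exponent $\tau_0$ follows if a stationary state exists and $f$ has a finite nonzero limit at the origin. Neither property is established in \cite{Pu04} for a general cascade. The constant flux relation of Connaughton, Rajesh and Zaboronski \cite{Co07} rests on a similar assumption of locality.

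Locality is known to fail in particular cases. Kraichnan argued that its marginal failure multiplies the enstrophy cascade spectrum by a logarithm to the power $-1/3$ \cite{Kr71}. The authors of \cite{Co07} observed that aggregation of more than two particles can violate locality and then scale like binary aggregation \cite{Co08}. Special ternary models with a source are analyzed in \cite{Kr24}.

The closest rigorous work concerns binary coagulation. For kernels comparable to $s_1^{a_1}s_2^{a_2}$, where $s_1\ge s_2$, Ferreira, Lukkarinen, Nota and Vel\'azquez proved that a stationary state exists if and only if $a_1-a_2<1$. They also proved that its averages lie between two multiples of the expected power law \cite{Fe21,Fe21b}; see also \cite{La20}. We know of no corresponding theorem for $h\ge3$ or for general reactions.

In this paper we prove such a theorem. Let $B_k$ be the degree of the transfer rate in the sizes of its $k$ largest reactants, so that $B_h=m+\alpha$. We show that the exponent is
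\begin{equation}
\tau=1+\max_{1\le k\le h}\frac{B_k}{k}, \label{tau}
\end{equation}
and we find the logarithmic factors that accompany it. Table \ref{tab} gives examples. Five of them have the same three indices and five different outcomes.

From \cite{Fe21,Fe21b,La20} we borrow the estimation of size windows through the flux, and the construction of states by regularization and a fixed point. Those papers deal with a flux carried by reactants of comparable sizes. For $h\ge3$ it may be carried by reactants at many widely separated scales at once, and most of our proof addresses this difficulty.

\begin{table*}
\caption{\label{tab}Coagulation ($m=1$) of $h$ clusters of masses $s_1\ge\dots\ge s_h$. Spectra are given up to bounded factors, in the averaged sense of (\ref{main}). The first row is the result of \cite{Fe21,Fe21b}. For the second, compare \cite{Co08,Kr24}.}
\begin{ruledtabular}
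\begin{tabular}{cccccc}
Kernel & $h$ & $\alpha$ & $\tau_0$ & Dominant $k$ & Stationary spectrum\\
\hline
$s_1^{a_1}s_2^{a_2}$, $a_1-a_2<1$ & $2$ & $a_1+a_2$ & $(3+\alpha)/2$ & $2$ & $s^{-(3+\alpha)/2}$\\
$1$ & $\ge3$ & $0$ & $1+1/h$ & $2$ & $s^{-3/2}$\\
$s_3$ & $3$ & $1$ & $5/3$ & $3$ & $s^{-5/3}$\\
$s_2^{1/3}s_3^{2/3}$ & $3$ & $1$ & $5/3$ & $2,3$ & $s^{-5/3}(\ln s)^{-1/3}$\\
$(s_1s_2s_3)^{1/3}$ & $3$ & $1$ & $5/3$ & $2$ & $s^{-11/6}$\\
$s_2$ & $3$ & $1$ & $5/3$ & $2$ & $s^{-2}$\\
$s_1+s_2+s_3$ & $3$ & $1$ & $5/3$ & $1,2$ & none\\
$s_3$ & $4$ & $1$ & $3/2$ & $3$ & $s^{-5/3}$\\
$s_3^{1/2}s_6^{3/2}$ & $6$ & $2$ & $3/2$ & $2,3,6$ & $s^{-3/2}(\ln s)^{-1/3}(\ln\ln s)^{-1/6}$
\end{tabular}
\end{ruledtabular}
\end{table*}

We begin with the model. Sizes are measured in units of $s_0$ and belong to a closed set $\Sigma\subset[1,\infty)$, so both discrete and continuous models are included. A group of $h\ge1$ agents with sizes $\mathbf s=(s_1,\dots,s_h)$ reacts at the rate $K(\mathbf s)\ge0$. The measure $P(\mathbf s;dy)$ on $\Sigma$ gives the mean number of products of each size. For some real $m$, the reaction obeys the conservation law
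\begin{equation}
\int y^mP(\mathbf s;dy)=\sum_{l=1}^h s_l^m. \label{cons}
\end{equation}
We take $K$ and $P$ symmetric in $\mathbf s$, $K$ continuous, and the finite measure $y^mP(\mathbf s;dy)$ weakly continuous in $\mathbf s$. The spectrum is a locally finite measure $n\ge0$ on $\Sigma$. Its kinetic equation is $\dot n=\Gamma_n-\ell_nn+\eta$, where
\[
\Gamma_n=\frac1{h!}\int K(\mathbf s)P(\mathbf s;\cdot)\,dn^{\otimes h},\qquad
\ell_n(y)=\frac1{(h-1)!}\int K(y,\cdot)\,dn^{\otimes(h-1)} .
\]
The source $\eta\ge0$ is a nonzero finite measure on $\Sigma\cap[1,2^{t_0}]$, for some integer $t_0$. We put $E=\int y^m\eta(dy)$.

The flux of the conserved quantity through the size $S$ is
\[
E_n(S)=\frac1{h!}\int\Phi(S,\mathbf s)\,dn^{\otimes h},\qquad
\Phi(S,\mathbf s)=K(\mathbf s)\Big[\sum_{l:\,s_l\le S}s_l^m-\int_{[1,S]}y^mP(\mathbf s;dy)\Big].
\]
We consider {\em one-way} cascades, meaning that $\Phi\ge0$. A {\em stationary state} is a spectrum with
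\begin{equation}
E_n(S)=\int_{[1,S]}y^m\eta(dy)\quad\mbox{for almost all }S\ge1. \label{stat}
\end{equation}
This is the weak form of $\dot n=0$ with test functions $y^m\psi(y)$, $\psi\in C_c^1[1,\infty)$, because
\begin{equation}
K(\mathbf s)\Big[\int\psi(y)y^mP(\mathbf s;dy)-\sum_l\psi(s_l)s_l^m\Big]=\int\psi'(S)\Phi(S,\mathbf s)\,dS. \label{weak}
\end{equation}
It remains meaningful when gain and loss diverge separately.

We require the cascade to be scale-free only up to constant factors. Write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Order the sizes so that $s_1\ge\dots\ge s_h$. Let the {\em transfer rate} be
\[
R(\mathbf s)=\sum_{b\in\mathcal B}s_1^{b_1}\cdots s_h^{b_h},\qquad b_1+\dots+b_h=m+\alpha,
\]
where $\mathcal B$ is any finite nonempty set of real vectors with this sum. Put $\bar\Phi(S,\mathbf s)=\int_S^{2S}\Phi(S',\mathbf s)\,dS'/S'$. We assume that, for some $j\in\{1,\dots,h\}$ and $\epsilon>0$,
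\begin{equation}
\bar\Phi(s_j,\mathbf s)\gtrsim R(\mathbf s),\qquad
\bar\Phi(S,\mathbf s)\lesssim R(\mathbf s)\min\{1,(S/s_j)^\epsilon,(s_1/S)^\epsilon\}. \label{H}
\end{equation}
In words, the transfer starts near the size of the $j$th reactant and does not reach far beyond the largest one. Condition (\ref{H}) describes a single reaction. It assumes nothing about the convergence of flux integrals.

Two examples show what it means. In coagulation all $h$ clusters merge, and $m=1$. Then $\Phi/K$ equals $\sum_{s_l\le S}s_l$ for $S<\sum_ls_l$ and vanishes for larger $S$. It is at least $s_2$ on $[s_2,2s_2)$. For $S<s_1$ it is at most $h\min(S,s_2)$. On the remaining interval $[s_1,\sum_ls_l)$, whose logarithmic length is at most $hs_2/s_1$, it is at most $hs_1$. Hence (\ref{H}) holds with
\[
j=2,\qquad \epsilon=1,\qquad R\asymp s_2K,
\]
whenever $K$ is comparable to a finite sum of terms $s_1^{a_1}\cdots s_h^{a_h}$ of degree $\alpha$.

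For collisional fragmentation, take the inverse mass as the size, so that $m=-1$. Let a projectile of mass $\mu=1/s_1$ chip the mass $\mu/2$ off a target of mass $1/s_2$. Let the chip and the projectile break into pieces lighter than $\mu$, with a mass fraction $O(z^\epsilon)$ in pieces lighter than $z\mu$. The remnant of the target carries a mass $\asymp1/s_2$ across a subinterval of $[s_2,2s_2]$ of logarithmic length $\asymp\mu s_2$. The pieces carry a mass $\lesssim\mu\min\{1,(s_1/S)^\epsilon\}$ across each $S\ge s_2$. So (\ref{H}) holds with $j=2$ and $R\asymp K/s_1$, for kernels of the same form.

We now define the quantities that describe the spectrum. Let
\[
B_k(b)=b_1+\dots+b_k,\qquad B_k=\max_{b\in\mathcal B}B_k(b),\qquad \sigma=\max_{1\le k\le h}B_k/k .
\]
Call $k$ {\em dominant} if $B_k=k\sigma$. For each $b$, list in increasing order the indices $k$ with $B_k(b)=k\sigma$. The nonempty lists form a family $\mathcal F$.

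To any finite nonempty family $\mathcal F$ of lists $(k_1<\dots<k_r)$ of positive integers we attach a function $\Lambda_{\mathcal F}(t)$, $t\ge0$. If every list has one entry, then $\Lambda_{\mathcal F}=1$. Otherwise
\begin{equation}
\Lambda_{\mathcal F}(t)=(1+t)^{-\beta}\Lambda_{\mathcal F'}\big(\log_2(1+t)\big),\qquad
\beta=\max_{\mathcal F}\,\max_l\frac{l-1}{k_l}. \label{rec}
\end{equation}
Here $\mathcal F'$ is obtained by keeping, in each list, the entries with $(l-1)/k_l=\beta$, and discarding empty lists. Since $\beta>0$, every first entry is removed, so the recursion stops after at most $h-1$ steps. For example, $(2,3,6)\to(3,6)\to(6)$ gives $\Lambda\asymp t^{-1/3}(\ln t)^{-1/6}$ for large $t$. A bounded shift of $t$ changes $\Lambda_{\mathcal F}$ by a bounded factor.

{\bf Theorem.} {\em Consider a one-way cascade satisfying (\ref{H}).}

{\em (a) Every stationary state has $n([S,2S))=O(S^{-\sigma})$ and $\int s^\sigma n(ds)=\infty$. Thus its moment of order $p$ is finite exactly when $p<\sigma$, and in this sense its exponent is (\ref{tau}).}

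{\em (b) If every dominant index is at least $j$, a stationary state exists. Moreover, there are $\lambda,S_1>1$ such that every stationary state satisfies
\begin{equation}
n([S,\lambda S))\asymp E^{1/h}\,S^{-\sigma}\,\Lambda_{\mathcal F}(\log_2S),\qquad S\ge S_1. \label{main}
\end{equation}
All constants depend only on the cascade and on $t_0$.}

{\em (c) No stationary state exists if $j\ge2$ and $1$ is dominant, or if every dominant index is smaller than $j$.}

{\em (d) A stationary state with $n([S,\lambda S))\asymp S^{1-\tau_0}$, for some $\lambda$ and all large $S$, exists if and only if $h$ is the only dominant index.}

For $j\le2$, and hence for both examples above, parts (b) and (c) exhaust all cases.

We start the proof by passing to shells. Replacing $n$ by $E^{-1/h}n$ and $\eta$ by $\eta/E$, we may take $E=1$. For integers $t\ge0$, call $[2^t,2^{t+1})$ the shell $t$, and put
\[
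g_t=2^{\sigma t}\,n([2^t,2^{t+1})).
\]
The shells of the ordered reactants form a {\em chain} $\mathbf i=(i_1\ge\dots\ge i_h\ge0)$. We set $i_{h+1}=0$. The tuples with a given chain have $n^{\otimes h}$-measure between $1$ and $h!$ times the product of the shell populations. Summing by parts in the exponent, we find that the integral of $R$ over these tuples is comparable to
\begin{equation}
w(\mathbf i)=\sum_{b\in\mathcal B}\prod_{l=1}^hg_{i_l}\,2^{-\delta_l(b)(i_l-i_{l+1})},\qquad
\delta_l(b)=l\sigma-B_l(b)\ge0. \label{w}
\end{equation}
The last coefficient $\delta_h$ is the same for all $b$.

Suppose that $E_n\le1$ almost everywhere. Integrate $E_n\,dS/S$ over $[2^t,2^{t+2}]$ and use the lower bound in (\ref{H}). This gives
\begin{equation}
\sum_{\mathbf i:\,i_j=t}w(\mathbf i)\lesssim1\qquad(t\ge0). \label{A}
\end{equation}
The upper bound in (\ref{H}) gives
\begin{equation}
\int_{2^t}^{2^{t+1}}E_n(S)\frac{dS}S\lesssim\sum_{\mathbf i}w(\mathbf i)\chi_t(\mathbf i),\qquad
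\chi_t(\mathbf i)=2^{-\epsilon\,{\rm dist}(t,[i_j,i_1])}. \label{B0}
\end{equation}
A stationary state therefore satisfies both (\ref{A}) and
\begin{equation}
\sum_{\mathbf i}w(\mathbf i)\chi_t(\mathbf i)\gtrsim1\qquad(t\ge t_0). \label{B}
\end{equation}

Let $k$ be dominant, and let $u$ be a shell with $g_u>0$. Apply (\ref{A}) to the chain $(u,\dots,u)$, and to the chain with $k$ entries $t\ge u$ followed by $h-k$ entries $u$. We obtain
\begin{equation}
g_u^h\lesssim2^{\delta_hu},\qquad g_t^k\,g_u^{h-k}\lesssim2^{\delta_hu}\quad(t\ge u). \label{two}
\end{equation}
In particular $g$ is bounded. If $k<j$, all chains of the second kind have $i_j=u$, so (\ref{A}) gives more:
\begin{equation}
\sum_tg_t^k<\infty\qquad\mbox{if $k<j$ is dominant}. \label{sum}
\end{equation}
On the other hand, $\chi_t\le1$, and $\chi_t(\mathbf i)\to0$ as $t\to\infty$ for each chain. By dominated convergence, (\ref{B}) forces
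\begin{equation}
\sum_{\mathbf i}w(\mathbf i)=\infty . \label{div}
\end{equation}
Since $\sum w\lesssim(\sum_tg_t)^h$, a stationary state has $\sum_tg_t=\infty$. This proves (a). Together with (\ref{sum}) it also proves the first case of (c).

The bound (\ref{two}) deteriorates when the small shells are nearly empty, and we next rule this out. Assume that every dominant index is at least $j$, so that $\delta_l(b)>0$ for all $l<j$ and all $b$. Let $n$ be any spectrum with $E_n\le1$, and with $E_n\ge1/2$ on the shell $t_0$. We claim that there is an $L_0$ such that
\begin{equation}
\theta:=\max_{u\le L_0}g_u\gtrsim1,\qquad \sup_tg_t\lesssim1, \label{unif}
\end{equation}
where $L_0$ and the constants do not depend on $n$.

Take $t=t_0$ in (\ref{B0}). By (\ref{A}), the chains with $i_j>L_0\ge t_0$ contribute $\lesssim2^{-\epsilon(L_0-t_0)}$. Hence, for a large fixed $L_0$, the chains with $i_j\le L_0$ have total weight $\gtrsim1$. In particular $\theta>0$. For a dominant $k$, (\ref{two}) gives $\theta\lesssim1$ and then $g_t\lesssim\theta^{-(h-k)/k}$ for all $t$. In a chain with $i_j\le L_0$, the last $h-j+1$ entries have boundedly many possible values, and each contributes a factor at most $\theta$. The sums over the first $j-1$ entries converge geometrically. Therefore
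\[
1\lesssim\theta^{\,h-j+1}\,\theta^{-(j-1)(h-k)/k}=\theta^{\,h(k-j+1)/k}.
\]
The last exponent is positive because $k\ge j$. This proves (\ref{unif}).

Under the same assumption we can now construct a stationary state. Fix $M>2^{t_0+2}$ and a continuous cutoff $0\le\zeta\le1$, equal to $1$ on $[1,M/2]$ and to $0$ on $[M,\infty)$. The measures $n\ge0$ on $\Sigma\cap[1,M]$ with $\int y^mdn\le M$ form a convex, weak-$*$ compact set. Choose $A$ larger than $\ell_n(y)$ for all such $n$ and all $y\in\Sigma\cap[1,M]$. Define
\[
T(n)=\frac{\eta+\zeta\Gamma_n+(A-\ell_n)n}{A+1/M}.
\]
Then $T(n)\ge0$. By (\ref{cons}) we have $\int y^md\Gamma_n=\int y^m\ell_n\,dn$, and so
\[
\int y^m\,dT(n)\le\frac{1+AM}{A+1/M}=M.
\]
Our continuity assumptions make $T$ weak-$*$ continuous. The Schauder--Tychonoff theorem gives a fixed point $n_M$. Integrating $y^m$ over $[1,S]$ in the fixed point equation, we find
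\[
E_{n_M}(S)=\int_{[1,S]}y^m\Big[d\eta-\frac{dn_M}M-(1-\zeta)\,d\Gamma_{n_M}\Big].
\]
Thus $E_{n_M}\le1$. By the first bound in (\ref{two}), $n_M([1,S])$ is bounded independently of $M$ for each $S$. It follows that $E_{n_M}$ tends to the right side of (\ref{stat}) as $M\to\infty$, uniformly on bounded sets. In particular (\ref{unif}) applies to $n_M$ for large $M$.

A subsequence of $n_M$ converges vaguely to a measure $n$, whose sequence $g$ is also bounded. Let $\varphi\in C_c[1,\infty)$. The function $\int\varphi(S)\Phi(S,\mathbf s)\,dS$ is continuous in $\mathbf s$ by (\ref{weak}). By (\ref{H}), its modulus is at most a constant times $R(\mathbf s)s_j^{-\epsilon}$. By (\ref{unif}), the tuples with $s_1\ge2^N$ contribute to its integral at most a constant times
\[
\sum_{b\in\mathcal B}\ \sum_{\mathbf i:\,i_1\ge N}2^{-\epsilon i_j}\prod_{l<j}2^{-\delta_l(b)(i_l-i_{l+1})},
\]
both for $n$ and uniformly for $n_M$. This is the tail of a convergent series, since the entries after $i_j$ can be chosen in at most $(i_j+1)^{h-j}$ ways. Hence $\int\varphi E_{n_M}dS\to\int\varphi E_n\,dS$, and $n$ satisfies (\ref{stat}).

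It remains to find the shape of a stationary state. We will show that (\ref{A}) and (\ref{B}) reproduce themselves when $t$ is replaced by $\log_2t$. For this purpose we allow slightly more general weights.

A {\em pattern} consists of integers $0=k_0<k_1<\dots<k_r\le h$ and numbers $\delta_1,\dots,\delta_r\ge0$. It assigns to a chain $i_1\ge\dots\ge i_r\ge i_{r+1}=0$ the weight
\[
\prod_{l=1}^rg_{i_l}^{\,k_l-k_{l-1}}\,2^{-\delta_l(i_l-i_{l+1})}.
\]
Its {\em reduced list} consists of those $k_l$ for which $\delta_l=0$. For a finite set of patterns with $r\ge j$, we read the sums in (\ref{A}) and (\ref{B}) as running over all patterns and their chains. The weight (\ref{w}) is the case $k_l=l$, $r=h$, and its nonempty reduced lists form $\mathcal F$.

For a list $\kappa=(k_1<\dots<k_r)$, and a family $\mathcal F$ of lists, define
\[
I_\kappa[g](t)=\sum_{t\ge i_2\ge\dots\ge i_r\ge0}\ \prod_{l=2}^rg_{i_l}^{\,k_l-k_{l-1}},\qquad
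W[g](t)=\sum_{\kappa\in\mathcal F}g_t^{\,k_1}I_\kappa[g](t),
\]
with $I_\kappa=1$ if $r=1$. A set has {\em bounded gaps} if it meets every block of $L$ consecutive nonnegative integers, for a constant $L$. Call $g$ {\em balanced for $\mathcal F$} if $g_0\gtrsim1$, $W[g]\lesssim1$ everywhere, and $W[g]\gtrsim1$ on a set with bounded gaps. In the next two lemmas, the constants in the conclusions depend only on the data and constants in the hypotheses.

{\bf Lemma 1.} {\em Take finitely many patterns with $\delta_l>0$ for $l<j$. Let $\mathcal F\ne\emptyset$ be the family of their nonempty reduced lists. If $g_0\gtrsim1$, and (\ref{A}) and (\ref{B}) hold, then $g$ is balanced for $\mathcal F$.}

To prove this, cut the positions $1,\dots,r$ of a pattern after each $l$ with $\delta_l=0$. Call the pieces that end at a cut {\em groups}. Call the positions after the last cut, if there are any, the {\em remainder}. If the reduced list is $\kappa=(k'_1,k'_2,\dots)$, the powers of $g$ in successive groups add up to $k'_1$, $k'_2-k'_1$, and so on. When there is a cut, positions $1$ and $j$ both lie in the first group.

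Consider the chains that are constant on each group, equal to $t$ on the first group, and equal to $0$ on the remainder. Their exponential factors are $1$. Their total weight is $g_t^{k'_1}I_\kappa[g](t)$ times a nonnegative power of $g_0$. So (\ref{A}) gives $W[g]\lesssim1$. Since $g_0\gtrsim1$ implies $I_\kappa[g]\gtrsim1$, we also get $g\lesssim1$.

Now take an arbitrary chain. From the shells of each group choose a representative at which $g$ is largest. Replace all factors $g$ of that group by this value, and bound the factors $g$ of the remainder by a constant. The representatives of successive groups are weakly decreasing.

Define the {\em spread} of a group as the difference between its highest and lowest shells, and the spread of the remainder as its highest shell. Let $\delta>0$ be a lower bound for the nonzero $\delta_l$. The exponential factor of the chain is then at most $2^{-\delta q}$, where $q$ is the sum of the spreads. Put $\epsilon'=\min(\epsilon,\delta/2)$. If the first group has representative $t'$ and spread $p$, then
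\[
\chi_t\le2^{-\epsilon'|t-t'|}\,2^{\epsilon'p}.
\]
For a pattern without cuts the same bound holds with $t'=0$ and $p=i_1$.

A group with a given representative and spread $p$ can be placed in at most $(2p+1)^h$ ways, and so can a remainder of spread $p$. The sums over all spreads therefore converge. Summing next over the representatives, we obtain
\begin{equation}
\sum w\chi_t\lesssim2^{-\epsilon't}+\sum_{t'\ge0}2^{-\epsilon'|t-t'|}\,W[g](t'). \label{cluster}
\end{equation}
Because $W[g]\lesssim1$, the terms with $|t-t'|>L$ contribute $\lesssim2^{-\epsilon'L}$. For a large fixed $L$ and all large $t$, (\ref{B}) now gives $W[g](t')\gtrsim1$ for some $t'$ within distance $L$ of $t$. This proves Lemma 1.

{\bf Lemma 2.} {\em If $g$ is balanced for $\mathcal F$, then $g\lesssim\Lambda_{\mathcal F}$ everywhere, and $g\gtrsim\Lambda_{\mathcal F}$ on a set with bounded gaps.}

We argue by induction on the length of the longest list. The sequence
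\[
G_t=\min_{\kappa\in\mathcal F}\,I_\kappa[g](t)^{-1/k_1}
\]
is nonincreasing. Balance gives $g\lesssim G$ everywhere, and $g\gtrsim G$ on a set $Z$ with bounded gaps. It also gives $g_0\asymp G_0\asymp1$, so we may include $0$ in $Z$. It suffices to prove that $G\asymp\Lambda_{\mathcal F}$. If all lists have one entry, both sides equal $1$. Assume from now on that this is not the case.

We first show that $I_\kappa[g]\asymp I_\kappa[G]$. One inequality follows from $g\lesssim G$. For the other, replace each summation index $i$ in $I_\kappa[G]$ by the largest $z\in Z$ with $z\le i$. This map preserves order and is boundedly many-to-one, and $G_i\le G_z\lesssim g_z$. By the definition of $G$, the largest of the numbers $G_t^{k_1}I_\kappa[g](t)$ is $1$. Hence
\begin{equation}
W[G](t)\asymp1\qquad\mbox{for all }t\ge0. \label{WG}
\end{equation}

Next we collect the shells into blocks. Put $T_u=2^u-1$. The block $J_u=\{T_u,\dots,T_{u+1}-1\}$ has $2^u$ elements. Monotonicity of $G$ gives
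\begin{equation}
I_\kappa[G](T_u)\asymp\sum_{u\ge u_2\ge\dots\ge u_r\ge0}\ \prod_{l=2}^r2^{u_l}\,G_{T_{u_l}}^{\,k_l-k_{l-1}}. \label{block}
\end{equation}
For the upper bound, sort the terms on the left by the blocks $J_{u_l}$ that contain $i_l$, and use $G_{i_l}\le G_{T_{u_l}}$. For the lower bound, let $i_l$ range over $J_{u_l-1}$, with $J_{-1}=\{0\}$. There $G_{i_l}\ge G_{T_{u_l}}$ and $i_l\le T_u$. At least a fraction $1/r!$ of these tuples are weakly decreasing, and each arises from at most $2^r$ choices of $(u_l)$. This proves (\ref{block}).

Take $\beta$ from (\ref{rec}) and set $g'_u=2^{\beta u}G_{T_u}$. Insert (\ref{block}) into (\ref{WG}), and sum by parts in the exponent with $u_{r+1}=0$. For every $u\ge0$ the result is
\[
\sum_{\kappa\in\mathcal F}\ \sum_{u=u_1\ge\dots\ge u_r\ge0}\ \prod_{l=1}^r(g'_{u_l})^{k_l-k_{l-1}}\,2^{-[\beta k_l-(l-1)](u_l-u_{l+1})}\asymp1 .
\]
These are the weights of patterns with $\delta_l=\beta k_l-(l-1)\ge0$, and their nonempty reduced lists form $\mathcal F'$. The upper bound is (\ref{A}) with $j=1$. The lower bound implies (\ref{B}) with $j=1$, because $\chi_u=1$ on the chains with $u_1=u$. Also $g'_0\gtrsim1$.

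By Lemma 1, $g'$ is balanced for $\mathcal F'$. The longest list of $\mathcal F'$ is shorter than that of $\mathcal F$. By induction, $g'\lesssim\Lambda_{\mathcal F'}$ everywhere, and $g'\gtrsim\Lambda_{\mathcal F'}$ on a set with bounded gaps. Given $t\in J_u$, choose $v>u$ in that set with $v-u$ bounded. Then $G_{T_v}\le G_t\le G_{T_u}$, and so
\[
G_t\asymp2^{-\beta u}\Lambda_{\mathcal F'}(u)\asymp\Lambda_{\mathcal F}(t).
\]
This proves Lemma 2.

We can now finish the proof of the theorem. In case (b), (\ref{unif}) gives every stationary state a shell $u\le L_0$ with $g_u\gtrsim1$. Merge the shells $0,\dots,u$ into a new shell $0$, and renumber the others consecutively. Sizes in the shell $t$ are still comparable to $2^t$. Hence (\ref{A}) and (\ref{B}) persist, and now $g_0\gtrsim1$. Lemmas 1 and 2 apply. They give (\ref{main}) once $\lambda$ is so large that every window $[S,\lambda S)$, $S\ge S_1$, contains a shell on which the lower bound holds.

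For the second case of (c), suppose that a stationary state exists. Its sequence $g$ is bounded, and after merging shells $g_0>0$. The derivation of (\ref{cluster}), with the factor $\chi_t$ omitted, uses only boundedness of $g$. It gives $\sum w\lesssim1+\sum_tW[g](t)$. Position $j$ now lies in the remainder of every pattern. The chains used to bound $W[g](t)$ in Lemma 1 thus have $i_j=0$, whatever $t$ is. So (\ref{A}) gives $\sum_tW[g](t)<\infty$, which contradicts (\ref{div}).

Finally, if $h$ is the only dominant index, then $\sigma=\tau_0-1$ and $\Lambda_{\mathcal F}=1$, and (b) supplies the state required in (d). Conversely, suppose that such a state exists. By (a), $\sigma=\tau_0-1$, so $h$ belongs to every list, and $g_t$ does not tend to $0$. By (\ref{sum}), no dominant index is smaller than $j$, so (\ref{main}) holds. A second dominant index would give a list with at least two entries. Then $\Lambda_{\mathcal F}$, and with it $g_t$, would tend to $0$. This proves (d), and completes the proof.

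Let us compare the result with (\ref{PA}). With $s_0$ restored, (\ref{main}) says that the scaling function, averaged over windows, behaves as
\[
f(x)\asymp x^{\tau-\tau_0}\Lambda_{\mathcal F}\big(\log_2(1/x)\big),\qquad x\to0 .
\]
Unless $h$ is the only dominant index, the cascade remembers the size at which it is fed. When $\tau>\tau_0$ this is incomplete similarity in the sense of Barenblatt \cite{Ba96}. The mechanism is visible in (\ref{two}): $k$ reactants sit at the current scale, and the other $h-k$ are drawn from the population near the source.

For ordinary coagulation kernels of order $h\ge3$ this always happens. Let $K$ be any symmetric finite sum of monomials of degree $\alpha$, with positive coefficients and real exponents. By the rearrangement inequality, $K$ is comparable to a sum of terms $s_1^{a_1}\cdots s_h^{a_h}$ with $a_1\ge\dots\ge a_h$. Here $b=(a_1,a_2+1,a_3,\dots,a_h)$. If a stationary state exists, (c) gives $a_1<\sigma$ for every term. For $k\ge3$ it follows that $B_k(b)=B_{k-1}(b)+a_k<k\sigma$. Thus $2$ is the only dominant index, and
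\[
\tau=\max_a\frac{3+a_1+a_2}{2}>1+\frac{1+\alpha}{h}.
\]
The three-index law therefore fails for every such kernel. This proves, and extends, the mass-action version of the observation in \cite{Co08}.

The classical binary laws are recovered as special cases. For binary coagulation the theorem reduces to the criterion and bounds of \cite{Fe21,Fe21b}. For the fragmentation example with the geometric cross section $K\asymp s_2^{-2/3}$, we have $b=(-1,-2/3)$ and $\sigma=-5/6$, and only $k=2$ is dominant. A stationary state exists, and the number of bodies with mass of order $\mu$ is comparable to $\mu^{-5/6}$. This is Dohnanyi's law with exponent $11/6$ \cite{Do69}.

Neither the averaging nor the bounded factors in (\ref{main}) can be removed in this generality. Our class contains the linear cascade $K=1$, $P(s;\cdot)=\frac12\delta_{2s}$, whose stationary state with a source at $1$ lives on the powers of $2$. Even binary coagulation can have constant-flux solutions with log-periodic oscillations \cite{Fe22}.

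Some questions remain open. When $j\ge3$, dominant indices lie both below $j$ and at or above it, and $1$ is not dominant, we have determined the exponent but not whether a state exists. We make no claim about uniqueness or stability. Cascades with transfer in both directions, and those without a mass-action closure, such as hydrodynamic turbulence, lie outside our hypotheses. It would be interesting to know whether a maximum like (\ref{tau}) governs them too.

\end{document}
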